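\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{open}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Metric Coalescent at Small Times:\\ Poisson Limits, Speed and Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lanoue conjectured that the rescaled atoms of the Metric Coalescent converge at small times to a Poisson process. For bounded initial densities we find the necessary and sufficient condition on the rate function for this to hold, and we identify the intensity. For the rates $r^{-\alpha}$ in $\R^d$ the condition is $\alpha\le d$. For monotone rates we classify all scaling limits. We also obtain the almost sure speed of coming down from infinity for every power law. For integrable rates, on a wide class of metric spaces, the speed is $c/t$ with $c$ controlled by the capacity of the space.
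\end{abstract}

\tableofcontents

\section{Introduction}

The Compulsive Gambler process of Aldous, Lanoue and Salez \cite{ALS} describes finitely many agents who meet in pairs at prescribed rates and stake their whole fortunes on a fair bet. Lanoue \cite{L} placed the agents in a metric space, let the rates depend on distance, and showed that the resulting Metric Coalescent (MC) can be started from any probability measure. A diffuse measure of compact support breaks at once into finitely many atoms. This paper is about how that happens: how many atoms there are at a small time $t$, how heavy they are, and how they are arranged.

A comparison with Kingman's Coalescent bounds the number of atoms by a quantity of order $1/t$ \cite[Section 4]{L}, and we know of no sharper published result. For a density on the unit square, Lanoue conjectured \cite[Open Problem 4]{L} that the rescaled atoms converge to a Poisson process whose intensity solves an equation, which he left unspecified. We determine exactly when this is true and find the equation. We then find the speed of coming down from infinity, the analogue of the theorem of Berestycki, Berestycki and Limic \cite{BBL} for $\Lambda$-Coalescents.

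The closest rigorous work concerns Norris's cluster coagulation \cite{N} and spatial Smoluchowski equations \cite{AKLP,KM}; the mass-biased choice of winner is among the rules allowed in \cite{AKLP}. The limit theorems there are for $n$ particles with rates of order $1/n$ on a bounded time interval. In our problem there are infinitely many particles, the rates need not be integrable, and the mean-field description can fail. A coalescent with finitely many types and mass-independent winners is studied in \cite{KPR}. For $\alpha>d$, the exponent $d/\alpha$ below was predicted on the lattice in \cite{ALS}, and earlier for static annihilation \cite{BC,PD}.

\subsection{Setup}

Let $S$ be a compact metric space of diameter $D$, with distance written $|x-y|$, and let $\mu$ be a non-atomic probability measure with support $S$. As in \cite{L}, the rate function $\phi\colon(0,\infty)\to(0,\infty)$ is continuous and tends to $\phi(0):=\infty$ at $0$. We put
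$$
\phi(x,y)=\phi(|x-y|),\qquad \phi_{\min}=\inf_{(0,D]}\phi>0,\qquad K_t=1-e^{-t\phi}.
$$
A finite measure $\nu$ on $S$ has total mass $|\nu|$, potential $\Phi\nu(x)=\int\phi(x,y)\,\nu(dy)$ and energy $\En(\nu)=\int\Phi\nu\,d\nu$. In this notation a function $w$ stands for the measure $w\mu$. The \textbf{capacity} of $S$ is $\Capa(S)=\sup_{\nu\ne0}|\nu|^2/\En(\nu)$. Constants $c,C$ may change from line to line, and limits are as $t\downarrow0$ unless stated otherwise.

Write $\mu_t$ for the MC started from $\mu$. For $t>0$,
$$
\mu_t=\sum_{k=1}^{N(t)}p_k\,\delta(s_k),\qquad N(t)<\infty.
$$
The atoms at $s_k$ and $s_l$ meet at rate $\phi(s_k,s_l)$, and their combined mass then goes to $s_k$ with probability $p_k/(p_k+p_l)$ and to $s_l$ otherwise.

\subsection{The Poisson Conjecture}

In the \textbf{Euclidean setting}, $S\subset\R^d$ and $\mu$ has a bounded density $f$, zero off $S$, which is continuous and positive at a point $s_0$. We take $d\ge2$, and also allow $d=1$ when $\phi$ is non-increasing. Let $B_r$ be the ball of radius $r$ about $0$. We call $\phi$ \textbf{integrable} if $\int_{B_D}\phi(|z|)\,dz<\infty$.

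Given $\psi(t)\to\infty$, consider the point process on $\R^d\times(0,\infty)$
$$
\Xi^\psi_t=\sum_k\delta\big((s_k-s_0)\psi(t),\ p_k\psi(t)^d\big).
$$
A \textbf{scaling limit} is a limit in distribution of $\Xi^\psi_t$, for some $\psi$ and in the vague topology, which is not almost surely empty. Define
$$
m(t)=\int_{B_D}K_t(|z|)\,dz,\qquad \ell(t)=m(t)^{1/d}.
$$
The decisive condition is the following.
\begin{enumerate}
\item[(P)] $t\phi(\ell(t)|z|)\to0$ in Lebesgue measure on bounded subsets of $\R^d$.
\end{enumerate}

\begin{theorem}\label{thm:poisson}
In the Euclidean setting, the MC has a Poisson scaling limit if and only if (P) holds. For non-increasing $\phi$, (P) is equivalent to
\begin{equation}\label{eq:mono}
r^d\phi(r)=o\Big(\int_{B_D\setminus B_r}\phi(|z|)\,dz\Big)\qquad\text{as }r\downarrow0.
\end{equation}
\begin{enumerate}
\item If $\phi$ is integrable then (P) holds, and for $\psi=t^{-1/d}$ the limit has intensity $g(s_0,a)\,dz\,da$. Here $g$ is the unique non-negative solution, for every $x\in S$ and almost every $a>0$, of
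\begin{equation}\label{eq:smol}
\begin{gathered}
a^2g(x,a)=\int_S\phi(x,y)\int_0^a\int_{a-a'}^\infty a'g(x,a')\,g(y,a'')\,da''\,da'\,dy,\\
\int_0^\infty a\,g(x,a)\,da=f(x).
\end{gathered}
\end{equation}
\item If $\phi$ is not integrable and (P) holds, then for $\psi=1/\ell$ the limit has intensity $4f(s_0)^{-1}e^{-2a/f(s_0)}\,dz\,da$.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:smol} is a nonlocal version of the equation for self-similar solutions of Smoluchowski's equation \cite{A}. For monotone rates we can also say what happens when (P) fails.

\begin{theorem}\label{thm:class}
In the Euclidean setting, let $\phi$ be non-increasing and suppose (P) fails. A scaling limit exists if and only if there is $\alpha\in(d,\infty]$ with
\begin{equation}\label{eq:rv}
\lim_{r\downarrow0}\phi(cr)/\phi(r)=c^{-\alpha}\qquad\text{for all }c>1.
\end{equation}
One may then take $\psi=1/\ell$, and the limit depends only on $\alpha$, $d$ and $f(s_0)$.
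\end{theorem}

\subsection{The Speed of Coming Down}

Vague convergence ignores very light atoms, so it does not give the asymptotics of $N(t)$. On a general space we obtain them under two assumptions.
\begin{enumerate}
\item[(A1)] $\sup_x\int(\phi(x,y)-R)_+\,\mu(dy)\to0$ as $R\to\infty$.
\item[(A2)] If $\nu,\nu'$ have finite energy and $\Phi\nu'\ge1$ $\mu$-a.e., then $\int\Phi\nu'\,d\nu\ge|\nu|$.
\end{enumerate}
The second is a form of the notion of a determining measure in potential theory \cite{B}. Both hold on Ahlfors regular spaces when the rate is monotone and integrable (Lemma \ref{lem:ahlfors}). Under (A1) there is a unique $u\colon S\times[0,\infty)\to(0,1]$ with
\begin{equation}\label{eq:u}
-\log u(x,\sigma)=\int_0^\sigma\log\frac{\sigma}{\sigma'}\int_S\phi(x,y)\,u(y,\sigma')\,\mu(dy)\,d\sigma'
\end{equation}
(Lemma \ref{lem:int}). Put $\rho_\sigma(x)=\int_0^\sigma u(x,\sigma')\,d\sigma'$ and $\rho=\rho_\infty\mu$.

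\begin{theorem}\label{thm:cap}
Assume (A1) and (A2). Then $t\sum_k\delta(s_k)\to\rho$ weakly almost surely, and $tN(t)\to|\rho|$ almost surely and in $L^1$. Moreover
\begin{equation}\label{eq:cap}
\sup\{|\nu|\colon\Phi\nu\le1\text{ on }S\}\ \le\ |\rho|\ \le\ 2\Capa(S).
\end{equation}
\end{theorem}

For $S\subset\R^d$ and $\phi(r)=r^{-\alpha}$ with $\alpha>0$ and $d-2\le\alpha<d$, the left side of \eqref{eq:cap} equals $\Capa(S)$ by Frostman's maximum principle \cite{Lan}. The capacity then gives the speed to within a factor of two, however the mass is spread.

\begin{theorem}\label{thm:speed}
Let $S=[0,1]^d$, let $f$ be continuous and positive on $S$, and let $\phi$ be non-increasing. The following limits hold almost surely and in $L^1$.
\begin{enumerate}
\item If $\phi$ is integrable, then $tN(t)\to|\rho|$.
\item If $\phi$ is not integrable and \eqref{eq:mono} holds, then $m(t)N(t)\to2$.
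\item If $\phi(r)=r^{-\alpha}$ with $\alpha>d$, then $t^{d/\alpha}N(t)\to c_{\alpha,d}\in(0,\infty)$, a constant that does not depend on $f$.
\end{enumerate}
\end{theorem}

\subsection{Overview}

Section \ref{sec:token} proves an approximate equation for the survival of a token, valid for all rates. Section \ref{sec:poisson} uses it to obtain the Poisson limit. In Section \ref{sec:mass} an exchangeability argument shows that $m(t)$ is the only possible scale of mass, which completes Theorem \ref{thm:poisson}. Theorem \ref{thm:class} is proved in Section \ref{sec:class}. Section \ref{sec:cap} contains the potential theory, and Section \ref{sec:cdi} proves Theorems \ref{thm:cap} and \ref{thm:speed}. We end with examples and open problems.

\section{The Token Process}\label{sec:token}

We use the construction of \cite{L}. Let $\xi_1,\xi_2,\ldots$ be IID with law $\mu$ and, given these, let $t_{ij}$ be independent exponential times of rates $\phi(\xi_i,\xi_j)$. If tokens $i<j$ are both alive just before $t_{ij}$, then $j$ dies, and $i$ becomes the owner of $j$ and of all that $j$ owned. The location of a token is the starting point of its owner. By \cite[Sections 2--4]{L}, the MC can be built on this probability space so that for each $t>0$ the following holds.
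\begin{enumerate}
\item[(T)] Given $\mu_t$, the locations of the tokens at time $t$ are IID with law $\mu_t$.
\end{enumerate}
In particular the atoms of $\mu_t$ sit at the starting points of the living tokens.

\subsection{Levels}

Give token $i$ a \textbf{level}, the $i$-th point of an independent unit rate Poisson process. The tokens $q=(x_q,\lambda_q)$, listed by starting point and level, form a Poisson process of intensity $\mu(dx)\,d\lambda$. No token is affected by those above it. Writing $T_q$ for the death time of $q$,
\begin{equation}\label{eq:haz}
\Prb(T_q>\theta\mid x_q,\ \text{all lower tokens})=\exp\Big(-\sum_{q'\colon\lambda_{q'}<\lambda_q}\phi(x_q,x_{q'})(T_{q'}\wedge\theta)\Big).
\end{equation}

Insert $n$ extra tokens $(x_i,\lambda_i)$, with distinct positions and levels. Let $U_n(x,\lambda,\theta)$ be the probability that for every $i$ the $i$-th of them is alive at time $\theta_i$, and let $U=U_1$.

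\begin{lemma}\label{lem:laplace}
For bounded measurable $G$ and distinct $\lambda_i>0$,
$$
\E\sum_{k_1,\ldots,k_n\ \mathrm{distinct}}G(s_{k_1},\ldots,s_{k_n})\prod_{i}p_{k_i}e^{-\lambda_ip_{k_i}}=\int G(x)\,U_n(x,\lambda,(t,\ldots,t))\,\mu^{\otimes n}(dx).
$$
\end{lemma}
\begin{proof}
By (T), given $\mu_t$ the levels of the tokens located at the various $s_k$ form independent Poisson processes of rates $p_k$. The living token at $s_k$ is the lowest one. So the left side is the density in $\lambda$ of the $n$-th factorial moment measure of the living tokens, tested against $G$. By the Mecke formula \cite{LP}, so is the right side. Both sides are continuous where the $\lambda_i$ are distinct.
\end{proof}

Now fix $t$ and $\Lambda$, and call a token \textbf{low} if its level is at most $\Lambda$. Write $K=K_t$. Products of kernels are taken with respect to $\mu$, and $K^{(k)}$ is the $k$-fold product. Let $b\ge\Lambda\sup_x\int K(x,y)\,\mu(dy)$ and
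$$
\omega=\Lambda^2\sup K^{(3)},\qquad\Gamma=\sum_{k\ge1}\gamma_k\Lambda^{k-1}K^{(k)},
$$
where $\sum_k\gamma_kX^k=Xe^X+(X+X^2e^X)^2$. The aim of this section is the next estimate.

\begin{prop}\label{prop:mf}
For levels at most $\Lambda$ and times at most $t$,
\begin{equation}\label{eq:factor}
\Big|U_n(x,\lambda,\theta)-\prod_iU(x_i,\lambda_i,\theta_i)\Big|\le\sum_{i<j}\Gamma(x_i,x_j).
\end{equation}
Also, up to an error of at most $C(b)\,\omega$,
\begin{equation}\label{eq:approx}
U(x,\lambda,\theta)\approx\exp\Big(-\int_0^\lambda\!\!\int_S\int_0^\theta U(y,\lambda',\theta')\,\phi(x,y)e^{-\theta'\phi(x,y)}\,d\theta'\,\mu(dy)\,d\lambda'\Big).
\end{equation}
\end{prop}

Equation \eqref{eq:approx} is the counterpart of the exact recursion on trees in \cite[Section 3]{ALS}.

\subsection{A Covariance Inequality}

Say that $q$ \textbf{reaches} $q'$ if there is a chain of tokens from $q$ to $q'$, with decreasing levels, in which consecutive tokens have meeting time at most $t$. Counting chains, the probability that an inserted low token at $x$ reaches one at $y$ is at most
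$$
\pi(x,y)=\sum_{k\ge1}\frac{\Lambda^{k-1}}{(k-1)!}K^{(k)}(x,y),\qquad\text{and}\qquad\Lambda\int\pi(x,y)\,\mu(dy)\le be^b.
$$
Let $F$ be a function of the set of triples $(x_q,\lambda_q,T_q\wedge t)$ of the low tokens, and let $\zeta$ be a bounded function on $S$. Call $F$ \textbf{$\zeta$-Lipschitz} if adding a triple at position $x$, or altering its last coordinate, changes $F$ by at most $\zeta(x)$. The following lemma is in the spirit of the Poisson covariance identities in \cite{LP}.

\begin{lemma}\label{lem:cov}
If $F$ is $\zeta$-Lipschitz and $F'$ is $\zeta'$-Lipschitz, then
$$
|\Cov(F,F')|\le\Lambda\int(\zeta+\Lambda\pi\zeta)(\zeta'+\Lambda\pi\zeta')\,d\mu.
$$
In particular $\Var F\le(1+be^b)^2\Lambda\int\zeta^2\,d\mu$.
\end{lemma}
\begin{proof}
Reveal the triples in order of level. By \eqref{eq:haz} this is a Markov jump process indexed by $[0,\Lambda]$, with jump rate $1$, and each new position has law $\mu$. The Doob martingales $M,M'$ of $F,F'$ are square integrable and of finite variation, so $\Cov(F,F')=\E\sum\Delta M\,\Delta M'$.

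When a token at $y$ is revealed, $\Delta M$ is the difference between the means of $F$ in two continuations, with and without that token. Run both with the same higher tokens and meeting times. By induction on level, $T_q\wedge t$ can differ between them only if $q$ reaches the new token. Hence $|\Delta M|\le\zeta(y)+\Lambda\pi\zeta(y)$, which gives the first claim. The second follows because the symmetric kernel $\Lambda\pi$ has norm at most $be^b$ on $L^2(\mu)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mf}}

Let $F_i$ be the right side of \eqref{eq:haz} for the $i$-th extra token at time $\theta_i$, when it is inserted alone. Then $\E F_i=U(x_i,\lambda_i,\theta_i)$. Also $\E\prod_iF_i$ is the probability that, in one realization, each extra token would survive if inserted alone. This is the same as joint survival unless some extra token reaches another through Poisson tokens. So $|U_n-\E\prod_iF_i|\le\sum_{i<j}\pi(x_i,x_j)$.

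Now $F_i$ is $K(x_i,\cdot)$-Lipschitz and $\prod_{j>i}F_j$ is $\sum_{j>i}K(x_j,\cdot)$-Lipschitz. Put $\hat\pi=K+\Lambda\pi K$. Removing one factor at a time by Lemma \ref{lem:cov} costs at most $\sum_{i<j}\Lambda(\hat\pi\hat\pi)(x_i,x_j)$. Since $\Gamma=\pi+\Lambda\hat\pi\hat\pi$, we have \eqref{eq:factor}.

For \eqref{eq:approx}, insert $q=(x,\lambda)$ and let $W$ count the lower tokens $q'$ with $t_{qq'}\le\theta$ and $T_{q'}>t_{qq'}$. Then $q$ is alive at $\theta$ exactly when $W=0$. By the Mecke formula, the factorial moment $\E(W)_k$ is the integral of $U_k$ against the $k$-th power of the measure
$$
\phi(x,y)e^{-\theta'\phi(x,y)}\,d\theta'\,\mu(dy)\,d\lambda',\qquad\theta'\le\theta,\ \lambda'\le\lambda,
$$
which has mass at most $b$. Thus $\E W$ is the integral in \eqref{eq:approx} and $\E(W)_k\le b^k$. By \eqref{eq:factor},
$$
|\E(W)_k-(\E W)^k|\le\binom k2b^{k-2}\Lambda^2(K\Gamma K)(x,x)\le\binom k2b^{k-2}\,\omega\sum_{j\ge1}\gamma_jb^{j-1}.
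$$
Substituting into $\Prb(W=0)=\sum_k(-1)^k\E(W)_k/k!$ finishes the proof.\qed

\section{The Poisson Limit}\label{sec:poisson}

Here we prove the positive half of Theorem \ref{thm:poisson}.

\begin{prop}\label{prop:suff}
In cases 1 and 2 of Theorem \ref{thm:poisson}, $\Xi^\psi_t$ converges to the Poisson process described there.
\end{prop}

\subsection{Integrable Rates}

In this subsection $S$ is a general space and (A1) holds. This covers the Euclidean setting with $\phi$ integrable.

\begin{lemma}\label{lem:int}
Equation \eqref{eq:u} has a unique solution with values in $(0,1]$, and it is continuous. For every $A$ we have $U(x,\sigma/t,vt)\to u(x,\sigma v)$, uniformly over $x\in S$, $\sigma\le A$ and $v\le1$.
\end{lemma}
\begin{proof}
By (A1), $b_0=\sup\Phi\mu$ is finite. Since $\phi\wedge R$ is continuous, (A1) also shows that $\Phi$ maps bounded functions to continuous ones. Write \eqref{eq:u} as $u=\mathcal Tu$. By induction $|\mathcal T^kw-\mathcal T^kw'|\le(b_0\sigma)^k/(k!)^2$ for any two $[0,1]$-valued functions $w,w'$. This gives existence, uniqueness and continuity. A change of variables gives
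$$
-\log u(x,\sigma v)=\int_0^\sigma\!\!\int_S\int_0^vu(y,\sigma'v')\,\phi(x,y)\,dv'\,\mu(dy)\,d\sigma'.
$$

For every $R$,
$$
\sup_{x,x'}\int\phi(x,y)K_t(y,x')\,\mu(dy)\le Rtb_0+\sup_x\int(\phi(x,y)-R)_+\,\mu(dy),
$$
so the left side tends to $0$. Take $\Lambda=A/t$ and $b=Ab_0$. As $\Lambda K_t\le A\phi$, we get $\Lambda\sup K^{(2)}\to0$ and hence $\omega\to0$. The same bound with $x'=x$ lets us drop the factor $e^{-\theta'\phi}$ from \eqref{eq:approx}. If $e_t(\sigma)$ is the largest error over $x$, $v$ and levels up to $\sigma/t$, then $e_t(\sigma)\le o(1)+b_0\int_0^\sigma e_t$. Gronwall's inequality applies.
\end{proof}

Differentiating \eqref{eq:u} gives
\begin{equation}\label{eq:ode}
\sigma\,\partial_\sigma u(x,\sigma)=-u(x,\sigma)\,\Phi\rho_\sigma(x).
\end{equation}

\begin{lemma}\label{lem:smol}
Each $u(x,\cdot)$ is the Laplace transform of a probability density $P_x$ on $(0,\infty)$. In the Euclidean setting, $g(x,a)=f(x)P_x(a)/a$ is the unique non-negative solution of \eqref{eq:smol}.
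\end{lemma}
\begin{proof}
By Lemmas \ref{lem:laplace} and \ref{lem:int}, $\int_Bu(x,\cdot)\,\mu(dx)$ is completely monotone for every ball $B$. By continuity so is each $u(x,\cdot)$. From \eqref{eq:u}, $u(x,0)=1$ and $u(x,\infty)=0$. Thus $u(x,\cdot)$ is the transform of a probability measure $P_x$ on $(0,\infty)$. Then $\Phi\rho_\sigma(x)/\sigma$ is the transform of the function
$$
j_x(a)=\int_S\phi(x,y)\int_{(a,\infty)}\frac{P_y(da')}{a'}\,\mu(dy).
$$
So \eqref{eq:ode} says that $aP_x(da)=(P_x*j_x)(a)\,da$. Hence $P_x$ has a density, and multiplying by $f(x)$ gives \eqref{eq:smol}. Reversing these steps, any solution of \eqref{eq:smol} yields a solution of \eqref{eq:u} on $\{f>0\}$. The uniqueness argument in Lemma \ref{lem:int} applies on that set too.
\end{proof}

\subsection{Non-Integrable Rates}

We now work in the Euclidean setting. Put $k_t(z)=K_t(\ell|z|)1(\ell|z|\le D)$, a radial probability density bounded by $1$. Condition (P) says that $\int_{B_L}k_t\to0$ for every $L$. It holds for integrable $\phi$, because then $m(t)\sim t\int_{B_D}\phi$ while $\int_{B_{L\ell}}K_t=o(t)$. For $\Lambda=A/m(t)$ we may take $b=A\|f\|_\infty$, and
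\begin{equation}\label{eq:conv}
\Lambda^{j-1}K^{(j)}(x,y)\le b^{j-1}k_t^{*j}\big((x-y)/\ell\big).
\end{equation}

\begin{lemma}\label{lem:fourier}
Assume (P) and let $\Lambda=A/m(t)$. Then $\omega\to0$, and $\Gamma(s_0+\ell z,s_0+\ell z')\to0$ locally in $L^1(dz\,dz')$.
\end{lemma}
\begin{proof}
We claim that $\int|\hat k_t|^3\to0$. Note that $|\hat k_t|\le1$ and $\int|\hat k_t|^2=C\int k_t^2\le C$. If $d\ge2$, the Fourier transform of the uniform measure on the unit sphere vanishes at infinity. By (P), $\hat k_t\to0$ uniformly outside each neighbourhood of $0$, and the claim follows. If $\phi$ is non-increasing, then (P) gives $k_t\to0$ uniformly outside each neighbourhood of $0$, so
\begin{equation}\label{eq:k2}
\int k_t^2\to0.
\end{equation}
This covers $d=1$. By the claim, $\sup k_t^{*3}\to0$ and $\|k_t^{*2}\|_2\to0$. Now \eqref{eq:conv} gives $\omega\to0$ and $\Gamma\le C(k_t+k_t^{*2})(z-z')+C\omega$.
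\end{proof}

\begin{lemma}\label{lem:crit}
Assume (P), with $\phi$ not integrable. Let $f$ be continuous and positive at $x$, let $x_t\to x$, and put $u_*(\sigma)=(1+f(x)\sigma/2)^{-2}$. Then, uniformly over $\sigma\le A$ and $\theta\le t$,
$$
U\big(x_t,\sigma/m(t),\theta\big)-u_*\big(\sigma m(\theta)/m(t)\big)\to0.
$$
\end{lemma}
\begin{proof}
Direct integration gives $-\log u_*(\sigma v)=f(x)\int_0^\sigma\int_0^vu_*(\sigma'v')\,dv'\,d\sigma'$. Let $e(\eps,\sigma)$ be the limsup of the largest error over positions within $\eps$ of $x$, levels up to $\sigma/m(t)$ and times up to $t$. We compare with \eqref{eq:approx}, using $v'=m(\theta')/m(t)$ and $m'(\theta')=\int_{B_D}\phi e^{-\theta'\phi}\,dz$. Distances greater than $\eps$ contribute $O(t/m(t))$, which tends to $0$ as $\phi$ is not integrable. Therefore
$$
e(\eps,\sigma)\le A\sup_{|y-x|\le2\eps}|f(y)-f(x)|+\|f\|_\infty\int_0^\sigma e(2\eps,\sigma')\,d\sigma'.
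$$
Let $\eps\downarrow0$ and apply Gronwall's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:suff}}\label{sec:moments}

Let $h=\psi^{-d}$, so that $h=t$ in case 1 and $h=m(t)$ in case 2. Let $\bar u$ be $u(s_0,\cdot)$ in case 1, and $u_*$ for the point $s_0$ in case 2. It is the Laplace transform of a density $P$, namely $P_{s_0}$ or $4f(s_0)^{-2}ae^{-2a/f(s_0)}$.

Let $\beta_{n,t}$ be the $n$-th factorial moment measure of $\Xi_t^\psi$. Apply Lemma \ref{lem:laplace} with $\lambda_i=\sigma_i/h$, then \eqref{eq:factor} and Lemmas \ref{lem:int}, \ref{lem:fourier} and \ref{lem:crit}. For continuous compactly supported $G$ and distinct $\sigma_i>0$ we get
$$
\int G(z)\prod_ia_ie^{-\sigma_ia_i}\,\beta_{n,t}(dz\,da)\to\prod_if(s_0)\bar u(\sigma_i)\int G(z)\,dz.
$$
By the continuity theorem for Laplace transforms, $\beta_{n,t}$ converges vaguely to the $n$-th power of the measure $f(s_0)a^{-1}P(a)\,dz\,da$. The method of moments gives convergence to the Poisson process with this intensity.\qed

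\subsection{Monotone Rates}\label{sec:mono}

Let $\phi$ be non-increasing, and write $I(r)$ for the integral in \eqref{eq:mono}. For small $t$ let $r_t$ be any solution of $t\phi(r_t)=1$. Every small $r$ arises in this way. Since $K_t\asymp1\wedge t\phi$, we have $m(t)\asymp r_t^d+tI(r_t)$, that is,
$$
(\ell/r_t)^d\asymp1+\frac{I(r_t)}{r_t^d\phi(r_t)}.
$$
Condition (P) forces $r_t/\ell\to0$, which gives \eqref{eq:mono}. Conversely, assume \eqref{eq:mono} and fix $\eps>0$. Then $\eps\ell>r_t$ for small $t$, and
$$
t\phi(\eps\ell)(\eps\ell)^d=o(tI(\eps\ell))=o(tI(r_t))=o(\ell^d).
$$
This is (P).

\section{Exchangeability and the Mass of an Atom}\label{sec:mass}

We stay in the Euclidean setting, with arbitrary $\phi$. Let $M(t)=\mu_t(\{\xi_1\})$. By (T), the pair $(\xi_1,M(t))$ is a size-biased atom of $\mu_t$. To rule out every choice of $\psi$ when (P) fails, we show that $M(t)$ is always of order $m(t)$.

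\begin{prop}\label{prop:tight}
For almost all $x$ in some neighbourhood of $s_0$, all $t\le1$ and all $\eps\le1/2$,
$$
\Prb\big(M(t)/m(t)\notin[\eps,1/\eps]\ \big|\ \xi_1=x\big)\le C/\log(1/\eps).
$$
\end{prop}

\subsection{Proof of Proposition \ref{prop:tight}}

We condition on $\xi_1=x$ throughout. Let $J_i$ be the time at which token $i$ comes to be owned by token $1$. The sequence $(J_i)_{i\ge2}$ is exchangeable, by a version of the argument for asymmetric exchangeability in \cite{L}. Indeed, swap the starting points and meeting times of tokens $i$ and $i+1$. This preserves the law. It also preserves the event that neither is killed by a token below $i$ before time $t_{i,i+1}$. On that event $J_i=J_{i+1}$. Off it, the swap only relabels the evolution, and so transposes $J_i$ and $J_{i+1}$.

By de Finetti's theorem the $J_i$ are conditionally IID, and by (T) their random distribution function is a version of $M(\cdot)$. Put $m_y(\theta)=\int K_\theta(y,\cdot)\,d\mu$. Then $m_y(\theta)\le\|f\|_\infty m(\theta)$ for all $y$. Since $\E M(t)=m_x(t)$, Markov's inequality bounds the upper tail.

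For $x$ near $s_0$ and $\theta\le1$ we also have $m_x(\theta)\ge cm(\theta)$. This is because $f$ is bounded below near $s_0$, while for fixed small $r$ we have $\int_{B_r}K_\theta\ge c\theta$ and $\int_{B_D\setminus B_r}K_\theta\le C\theta$.

Choose $t'$ with $m_x(t')=\eps m_x(t)$. Put $w=1_{(t',t]}/m_x$ and $Y=\int w\,dM$. Then $\E Y=\log(1/\eps)$. Now $J_2=t_{12}$, and either $J_3=t_{13}$, or else $t_{23}<t_{12}=J_3$. Therefore
$$
\E Y^2=\E\,w(J_2)w(J_3)\le(\E Y)^2+\E\,w(t_{12})^2m_{\xi_2}(t_{12})\le(\E Y)^2+C\,\E Y.
$$
If $M(t)\le\eps m_x(t)$ then $Y\le1$. For small $\eps$, Chebyshev's inequality bounds the probability of this by $C/\log(1/\eps)$.\qed

\subsection{Proof of Theorem \ref{thm:poisson}}

\begin{lemma}\label{lem:limit}
Let $\sum_k\delta(z_k,a_k)$ be a scaling limit for the function $\psi$. Then $\psi\ell$ is bounded away from $0$ and $\infty$ for small $t$. For continuous compactly supported test functions $G$,
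\begin{align*}
\E\sum_ka_kG(z_k)&=f(s_0)\int G(z)\,dz,\\
\E\sum_{k\ne l}a_ka_lG(z_k,z_l)&=f(s_0)^2\lim_{t\downarrow0}\iint G(z,z')\,e^{-t\phi(|z-z'|/\psi)}\,dz\,dz'.
\end{align*}
\end{lemma}
\begin{proof}
The mean number of points of $\Xi^\psi_t$ in $B_L\times[\eps,1/\eps]$ is at most
$$
\eps^{-1}\|f\|_\infty\int_{B_L}\Prb\big(\psi^dM(t)\in[\eps,1/\eps]\ \big|\ \xi_1=s_0+z/\psi\big)\,dz.
$$
By Proposition \ref{prop:tight} this tends to $0$ along any sequence on which $\psi^dm$ tends to $0$ or $\infty$. The limit would then be empty, so no such sequence exists.

Applying (T) to tokens $1$ and $2$ gives $\E\mu_t=\mu$ and, as in \cite[Section 6]{L},
$$
\E\sum_{k\ne l}p_kp_l\,\delta(s_k,s_l)=e^{-t\phi(x,y)}\,\mu(dx)\,\mu(dy).
$$
It remains to pass to the limit. Token $j+1$ can be located in a set $B$ at time $t$ only if it starts there or meets a lower token by time $t$. So by (T),
$$
\E\mu_t(B)^3\le\prod_{j=0}^2\big(\mu(B)+j\|f\|_\infty m(t)\big).
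$$
Thus the total rescaled mass over $B_L$ is bounded in $L^3$. By Proposition \ref{prop:tight}, the part carried by rescaled masses outside $[\eps,1/\eps]$ tends to $0$ in $L^1$ as $\eps\downarrow0$, uniformly in small $t$. It therefore does so in $L^2$, and both moments converge.
\end{proof}

If the limit is Poisson, its second factorial moment measure is the square of the first. The left side of the second formula is then $f(s_0)^2\iint G$. Hence $t\phi(|z|/\psi)\to0$ locally in measure, and (P) follows because $\psi\asymp1/\ell$. With Section \ref{sec:poisson}, this proves Theorem \ref{thm:poisson}.\qed

\section{The Other Scaling Limits}\label{sec:class}

In this section we prove Theorem \ref{thm:class}. We keep the notation $r_t$ of Section \ref{sec:mono}.

\subsection{Existence}\label{sec:exist}

Assume \eqref{eq:rv} and fix $\alpha'\in(d,\alpha)$. For small $r$ we have $\phi(2r)\le2^{-\alpha'}\phi(r)$, so $\phi(cr)\le Cc^{-\alpha'}\phi(r)$ for $1\le c\le D/r$. By dominated convergence
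$$
m(t)/r_t^d\to\int_{\R^d}\big(1-e^{-|z|^{-\alpha}}\big)\,dz\in(0,\infty),
$$
where for $\alpha=\infty$ the integrand is the indicator of $B_1$. The same bound shows that the densities $k_t$ are tight.

Insert $n$ tokens at $s_0+\ell z_i$ with levels $\sigma_i/m(t)\le\Lambda=A/m(t)$. By \eqref{eq:conv} and tightness, the probability that one of them reaches a token outside $s_0+B_{L\ell}$ tends to $0$ as $L\to\infty$, uniformly in small $t$. Up to this error we may delete the tokens outside that ball.

After rescaling, the low tokens in the ball converge in total variation to a Poisson process of intensity $f(s_0)$ on $B_L\times[0,A]$. Given these finitely many points, survival depends only on the relative order of $t$ and the meeting times. Write the latter as $E_{qq'}/\phi(\ell|z_q-z_{q'}|)$, with standard exponentials $E_{qq'}$. By \eqref{eq:rv}, for almost every choice of the $z_i$, the ratio of any two of these times converges almost surely to a point of $[0,\infty]\setminus\{1\}$. So $U_n$ converges, to a limit depending only on $\alpha$, $d$, the differences $z_i-z_j$ and the numbers $f(s_0)\sigma_i$. In particular, for some function $u_\alpha$,
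\begin{equation}\label{eq:ualpha}
U(s_0,\sigma/m(t),t)\to u_\alpha(f(s_0)\sigma).
\end{equation}
A token that meets no lower token survives, so $u_\alpha(\sigma)\ge e^{-\sigma}$.

As in Section \ref{sec:moments}, the measures $\beta_{n,t}$ converge vaguely. By Lemma \ref{lem:laplace}, their mass on $(B_L\times[\eps,1/\eps])^n$ is at most $(\|f\|_\infty|B_L|/\eps)^n$. The method of moments shows that $\Xi_t^{1/\ell}$ converges. Its mean measure is non-zero in the limit by Proposition \ref{prop:tight}.

\subsection{Necessity}

Suppose a scaling limit exists. The functions $r\mapsto e^{-t\phi(r/\psi)}$ are monotone, and converge weakly by Lemma \ref{lem:limit}. So $t\phi(r/\psi)\to\chi(r)\in[0,\infty]$ for all but countably many $r$, with $\chi$ non-increasing. Since $\psi^dm$ is bounded, Fatou's lemma gives
\begin{equation}\label{eq:chi}
\int_{\R^d}\big(1-e^{-\chi(|z|)}\big)\,dz<\infty.
\end{equation}
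As (P) fails, $\chi$ is not identically zero.

We use a standard fact \cite[Section VIII.8]{F}. Let $V$ be monotone, $c_{n+1}/c_n\to1$ and $y_n\to\infty$. If $c_nV(y_nx)$ converges in $[0,\infty]$ on a dense set, to a limit that is finite and positive on an interval, then $V$ is regularly varying and the limit is a multiple of the corresponding power.

If $0<\chi<\infty$ on an interval, apply this to $V(x)=\phi(1/x)$ along $t=1/n$. We get \eqref{eq:rv} with finite $\alpha$, and \eqref{eq:chi} forces $\alpha>d$. Otherwise $\chi=\infty$ on $(0,r_*)$ and $\chi=0$ on $(r_*,\infty)$, for some $r_*\in(0,\infty)$. Then $r_t\psi\to r_*$, so $\phi(cr_t)/\phi(r_t)=t\phi(cr_t)\to0$ for all $c>1$. This is \eqref{eq:rv} with $\alpha=\infty$.\qed

\section{Capacity}\label{sec:cap}

We now collect the deterministic facts needed for Theorem \ref{thm:cap}.

\begin{prop}\label{prop:energy}
Under (A1), we have $\En(\rho)=2|\rho|\le4\Capa(S)$, and $\Phi\rho>1$ $\mu$-almost everywhere. If (A2) also holds, then so does \eqref{eq:cap}.
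\end{prop}
\begin{proof}
By \eqref{eq:ode}, $\partial_\sigma(\sigma u)=u-u\,\Phi\rho_\sigma$. Integrate in $\sigma$ and $x$ and use the symmetry of $\phi$ to get
$$
\sigma\int u(x,\sigma)\,\mu(dx)=|\rho_\sigma|-\tfrac12\En(\rho_\sigma).
$$
The left side is positive, so $|\rho_\sigma|^2/\Capa(S)\le\En(\rho_\sigma)\le2|\rho_\sigma|$. Thus $|\rho|\le2\Capa(S)\le2/\phi_{\min}$. Since $u$ is therefore integrable, the left side tends to $0$ along some sequence $\sigma\to\infty$. This gives $\En(\rho)=2|\rho|$.

If $\Phi\rho(x)\le1$, then $\sigma u(x,\sigma)$ is non-decreasing and $\rho_\infty(x)=\infty$. This happens only on a $\mu$-null set. Finally, if $\Phi\nu\le1$ then $\nu$ has finite energy, and (A2) gives $|\nu|\le\int\Phi\rho\,d\nu=\int\Phi\nu\,d\rho\le|\rho|$.
\end{proof}

Write $\Phi_R$ and $\En_R$ for potential and energy with the kernel $\phi\wedge R$.

\begin{lemma}\label{lem:coercive}
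Assume (A1) and (A2). For each $\gamma>0$ there is $R$ such that every finite measure $\nu$ satisfies
$$
(1+3\gamma)|\nu|-\int\Phi_R\rho_R\,d\nu-\tfrac12\En_R(\nu)\le9\gamma^2/\phi_{\min}.
$$
\end{lemma}
\begin{proof}
Suppose that for each integer $R\ge\phi_{\min}$ some $\nu_R$ violates this. The masses $|\nu_R|$ are bounded, since $\En_R(\nu)\ge\phi_{\min}|\nu|^2$. Let $\nu$ be a weak limit point. The left side is non-increasing in $R$ and weakly continuous in the measure. Passing to the limit at fixed $R$ and then letting $R\to\infty$,
$$
(1+3\gamma)|\nu|-\int\Phi\rho\,d\nu-\tfrac12\En(\nu)\ge9\gamma^2/\phi_{\min}.
$$
So $\nu$ has finite energy. By (A2) and Proposition \ref{prop:energy}, the left side is at most $3\gamma|\nu|-\phi_{\min}|\nu|^2/2\le9\gamma^2/(2\phi_{\min})$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ahlfors}
Suppose $S$ carries a measure $\mathcal H$ with $\mathcal H(B(x,r))\asymp r^s$ for $r\le D$, where $s>0$. Let $\mu=f\mathcal H$ with $f$ bounded and almost everywhere positive. If $\phi$ is non-increasing and $\int_0^D\phi(r)r^{s-1}\,dr<\infty$, then (A1) and (A2) hold.
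\end{lemma}
\begin{proof}
Summing over dyadic annuli gives $\int_{B(x,\eps)}\phi(x,\cdot)\,d\mu\le C\int_0^\eps\phi(r)r^{s-1}\,dr$, and (A1) follows.

Put $E_r(\nu,\nu')=(\nu\otimes\nu')(|x-y|\le r)$ and $E_r(\nu)=E_r(\nu,\nu)$. By monotonicity there is a measure $\kappa$ on $(0,D]$ with $\int\Phi\nu'\,d\nu=\int E_r(\nu,\nu')\,\kappa(dr)$ for all $\nu,\nu'$. Partition $S$ into the Voronoi cells of a maximal $r/2$-separated set. Each cell has diameter at most $r$, and for $R\ge r$ it lies within distance $R$ of at most $C(R/r)^s$ cells. Using $2\nu(Q)\nu'(Q')\le\nu(Q)^2+\nu'(Q')^2$ we get
\begin{equation}\label{eq:cells}
E_R(\nu,\nu')\le C(R/r)^s\big(E_r(\nu)+E_r(\nu')\big).
\end{equation}

Now let $\nu,\nu'$ be as in (A2). Form $\nu_\eps$ by spreading the mass of $\nu$ at each $x$ over $B(x,\eps)$ in proportion to $\mathcal H$. Then $\nu_\eps\ll\mu$, so $|\nu|\le\int E_r(\nu_\eps,\nu')\,\kappa(dr)$. By \eqref{eq:cells},
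$$
E_r(\nu_\eps)\le C\big(1\wedge(r/\eps)^s\big)E_{r+2\eps}(\nu)\le CE_r(\nu).
$$
Using \eqref{eq:cells} again, $E_r(\nu_\eps,\nu')\le C(E_r(\nu)+E_r(\nu'))$, which is $\kappa$-integrable. Also $\limsup_{\eps\downarrow0}E_r(\nu_\eps,\nu')\le E_r(\nu,\nu')$. The reverse Fatou lemma gives (A2).
\end{proof}

In particular, part 1 of Theorem \ref{thm:speed} is a case of Theorem \ref{thm:cap}.

\section{Coming Down From Infinity}\label{sec:cdi}

We treat three cases together. The \textbf{integrable case} is that of Theorem \ref{thm:cap}, and there we put $h(t)=t$. The \textbf{critical} and \textbf{short range cases} are parts 2 and 3 of Theorem \ref{thm:speed}, and there $h(t)=m(t)$. In the last case $m(t)\sim Ct^{d/\alpha}$, with $C$ depending only on $\alpha$ and $d$.

Given $A$ and $t$, the low tokens are those of level at most $\Lambda=A/h(t)$, and the others are \textbf{high}. Let $\eta_\theta$ be the counting measure of the positions of the low tokens alive at time $\theta$. Let $H(\theta)$ be the number of high tokens alive. The earlier sections describe $\eta$, but their constants blow up with $A$. The missing step is the following.

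\begin{prop}\label{prop:high}
In each of the three cases, for every $\eps>0$ there is $A$ such that
$$
\Prb\big(h(t)H(t)>\eps\big)=O(h(t)).
$$
\end{prop}

We call an event \textbf{likely} if its probability is $1-O(h(t))$.

\subsection{Comparison with Kingman's Coalescent}

In the two cases on the cube, monotonicity gives a probability measure $\kappa_t$ on $(0,D]$ with
\begin{equation}\label{eq:cake}
K_t(x,y)=\int1(|x-y|\le r)\,\kappa_t(dr),\qquad m(t)=\int|B_r|\,\kappa_t(dr).
\end{equation}

\begin{lemma}\label{lem:kingman}
There is $C$ such that $h(t)N(t)\le C$ is likely. Also $h(t)N(t)$ is bounded in $L^2$ for small $t$.
\end{lemma}
\begin{proof}
We claim that any $n\ge C/h(t)$ points satisfy $t\sum_{i<j}\phi(x_i,x_j)\ge ch(t)n^2$. In the integrable case this follows from $\phi\ge\phi_{\min}$. In the others, cover $S$ by $Cr^{-d}$ cubes of diameter $r$ to get $\sum_{i,j}1(|x_i-x_j|\le r)\ge cr^dn^2$. Then \eqref{eq:cake} gives $t\sum_{i\ne j}\phi(x_i,x_j)\ge cm(t)n^2-n$.

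Consider any finite number of initial tokens. By the claim, the time until at most $n$ are alive is dominated by a sum of independent exponentials of rates $ch(t)k^2/t$, $k>n$. For $n\ge C/h(t)$ this sum has mean at most $t/2$ and variance at most $Ct^2h(t)^{-2}n^{-3}$. Letting the number of tokens grow, $\Prb(N(t)>n)\le Ch(t)^{-2}n^{-3}$. Both statements follow.
\end{proof}

\subsection{Proof of Theorems \ref{thm:cap} and \ref{thm:speed}}

Assume Proposition \ref{prop:high} for now. By the Mecke formula,
\begin{equation}\label{eq:mean}
\E\eta_\theta(dx)=\mu(dx)\int_0^\Lambda U(x,\lambda,\theta)\,d\lambda.
\end{equation}
By Lemma \ref{lem:int}, Lemma \ref{lem:crit} and \eqref{eq:ualpha}, in the three cases $h(t)\E|\eta_t|$ converges to
$$
\int\rho_A\,d\mu,\qquad\int_S\frac{Af(x)}{1+Af(x)/2}\,dx,\qquad\int_S\int_0^{Af(x)}u_\alpha(\sigma)\,d\sigma\,dx.
$$
As $A\to\infty$ these increase to $|\rho|$, $2$ and $\int_0^\infty u_\alpha$. The last is positive, and finite by Lemma \ref{lem:kingman}. Lemma \ref{lem:cov} gives $\Var(h(t)|\eta_t|)=O(h(t))$.

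Now $N(t)=|\eta_t|+H(t)$, and the conclusion of Proposition \ref{prop:high} persists when $A$ is increased. By the Borel--Cantelli lemma, $h(t)N(t)$ converges almost surely to the stated limit along every sequence on which $h$ decreases geometrically. Since $N$ is monotone, letting the ratio tend to $1$ gives the full limit. Convergence in $L^1$ follows from Lemma \ref{lem:kingman}.

In the integrable case the same argument applies to $\sum_kG(s_k)$ for continuous $G\ge0$. A countable dense family of such $G$ gives the weak convergence. The bounds \eqref{eq:cap} are in Proposition \ref{prop:energy}.\qed

\subsection{Proof of Proposition \ref{prop:high}: The Integrable Case}

The idea is that each high token dies at a rate slightly above $1/\theta$, so their number falls faster than $1/\theta$. Let $\mathcal R(\theta)$ be the total rate at which high tokens die. It is the sum of $\phi$ over all pairs of living tokens of which at least one is high.

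\begin{lemma}\label{lem:drift}
Let $\gamma,\delta\in(0,1)$ and suppose $h(\delta t)\sim\delta h(t)$. There is $C_0$, not depending on $A$, $\gamma$ or $\delta$, such that it is likely that
$$
h(t)H(t)\le C_0\delta^\gamma+h(t)\int_{\delta t}^t\Big(\frac\theta t\Big)^{1+\gamma}\Big(\frac{(1+\gamma)H(\theta)}\theta-\mathcal R(\theta)\Big)\,d\theta.
$$
\end{lemma}
\begin{proof}
The integral is the compensator of $(\theta/t)^{1+\gamma}H(\theta)$ over $[\delta t,t]$. The martingale part has quadratic variation at most $N(\delta t)$, and so variance $O(1/h(t))$. It is therefore likely to be at most $\delta^\gamma/h(t)$. The initial value is at most $\delta^{1+\gamma}N(\delta t)$, to which Lemma \ref{lem:kingman} applies.
\end{proof}

Fix $\gamma$ and $\delta$, take $R$ from Lemma \ref{lem:coercive}, and put $A=R/\delta$. Let $x\in S$ and $v\in[\delta,1]$. By \eqref{eq:mean} and Lemma \ref{lem:int}, the mean of $vt\,\Phi_R\eta_{vt}(x)$ tends to $\Phi_R\rho_{Av}(x)\ge\Phi_R\rho_R(x)$. Its variance is $O(t)$ by Lemma \ref{lem:cov}. Now $\eta_\theta$ is monotone in $\theta$, the kernel $\phi\wedge R$ is uniformly continuous, and $t|\eta_0|\le2A$ is likely. Checking finitely many pairs $(x,v)$, we find it likely that
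$$
\theta\,\Phi_R\eta_\theta\ge\Phi_R\rho_R-\gamma\quad\text{on }S,\text{ for all }\theta\in[\delta t,t].
$$

Let $\nu$ be $\theta$ times the counting measure of the high tokens alive at $\theta$. On this event, once $Rt\le2\gamma$, Lemma \ref{lem:coercive} gives
$$
\theta^2\mathcal R(\theta)\ge\int\theta\,\Phi_R\eta_\theta\,d\nu+\tfrac12\En_R(\nu)-\tfrac12R\theta|\nu|\ge(1+\gamma)\theta H(\theta)-9\gamma^2/\phi_{\min}.
$$
By Lemma \ref{lem:drift} it is likely that $tH(t)\le C_0\delta^\gamma+9\gamma/\phi_{\min}$. Choose $\gamma$ small and then $\delta$ small.\qed

\subsection{Proof of Proposition \ref{prop:high}: The Critical Case}

For $v\le1$ we have $0\le K_{vt}-vK_t\le K_t^2$. So \eqref{eq:k2} gives $m(vt)/m(t)\to v$ uniformly, and Lemma \ref{lem:drift} applies. We take $\gamma=1/4$ and fix $\delta$. By \eqref{eq:mean} and Lemma \ref{lem:crit} we can choose $A$ so that, on each compact subset of the open cube and for small $t$,
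\begin{equation}\label{eq:dens}
\E\eta_{vt}(dx)\ge\frac{1.9}{v\,m(t)}\,dx\qquad\text{for all }v\in[\delta,1].
\end{equation}

Consider the probability measure $w_t(dr)=|B_r|\,\kappa_t(dr)/m(t)$. It concentrates on $\ell\ll r\ll1$. Indeed $w_t((0,L\ell])\le\int_{B_L}k_t\to0$ by (P), and $w_t([\eps,D])=O(t/m(t))\to0$.

Define $c_d\in(0,1)$ by $(1-c_d)^d=0.9$. For each $r$, tile $S$ by congruent cubes $Q$ of diameter between $c_dr/2$ and $c_dr$. Let $Q^+$ be the ball of radius $(1-c_d)r$ with the same centre. At time $\theta=vt$, let $H_Q$ count the living high tokens in $Q$, and put
$$
n_r=\frac{1.5\,|B_r|}{v\,m(t)},\qquad\Delta_Q=\big(n_r-\eta_\theta(Q^+)\big)_+.
$$
Each point of $Q$ is within $r$ of all of $Q\cup Q^+$. Completing the square and using $\Delta_Q\le n_r$,
$$
H_Q\,\eta_\theta(Q^+)+\binom{H_Q}2\ge n_rH_Q-\tfrac12\big(\Delta_Q+\tfrac12\big)^2\ge n_rH_Q-n_r\Delta_Q-\tfrac14.
$$
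Sum over $Q$ and integrate over $r\ge\ell$ against $\kappa_t$. By \eqref{eq:cake} and $t\phi\ge K_t$, for small $t$,
$$
t\mathcal R(\theta)\ge\frac{5}{4v}H(\theta)-\int_{r\ge\ell}\sum_Q\big(n_r\Delta_Q+\tfrac14\big)\,\kappa_t(dr).
$$
So the last term in Lemma \ref{lem:drift} is at most
$$
\frac{1.5}\delta\,Y+C\int_{r\ge\ell}(\ell/r)^{2d}\,w_t(dr),\qquad Y=m(t)\int_\delta^1\int_{r\ge\ell}\sum_Q\Delta_Q\,w_t(dr)\,dv.
$$
The second summand tends to $0$.

We always have $m(t)\sum_Q\Delta_Q\le C/\delta$. By Lemma \ref{lem:cov}, $\Var\eta_\theta(Q^+)=O((r/\ell)^d)$. If $Q^+$ lies in a fixed compact subset of the open cube, then \eqref{eq:dens} and Chebyshev's inequality give $\Prb(\Delta_Q>0)=O((\ell/r)^d)$. For small $r$ the other cubes form an arbitrarily small proportion. Hence $\E Y\to0$.

Each point lies in a bounded number of the balls $Q^+$, so $Y$ is $Cm(t)$-Lipschitz and $\Var Y=O(m(t))$. It is therefore likely that $m(t)H(t)\le(C_0+1)\delta^{1/4}$. Choose $\delta$ small.\qed

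\subsection{Proof of Proposition \ref{prop:high}: The Short Range Case}

Here there is no mean-field equation. Instead we show that a cube in which high tokens can survive also tends to produce survivors of the level that matches its size. The total number of those is bounded by Lemma \ref{lem:kingman}.

Let $t\le1$. For $j\ge0$ let $\mathcal D_j$ be the set of dyadic subcubes of $S$ of side $2^{-j}$. Let $\Pi_j$ be the set of tokens of level at most $2^{jd}$, and put $t_j=2^{-j\alpha}$. For $Q\in\mathcal D_j$ define
$$
r_Q(y)=\max_{x\in Q}|x-y|\ge2^{-j-1},\qquad w_Q=(2^jr_Q)^{-\alpha},\qquad e_Q(q)=\frac{(T_q\wedge t-t_j)_+}{r_Q(x_q)^{\alpha}}.
$$
With sums over $q\in\Pi_j$, define
$$
W(Q)=\exp\Big(-\sum e_Q(q)\Big),\qquad n(Q)=\sum w_Q(x_q),\qquad V(Q)=\sum\frac{e_Q(q)}{2^jr_Q(x_q)}.
$$
Note that $W(S)=1$, and that $W(Q)\le W(Q')$ when $Q\subset Q'$. Since $\alpha>d$, for $Q'\in\mathcal D_i$ with $i\le j$ we have
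\begin{equation}\label{eq:w}
\int w_Q\,d\mu\le C2^{-jd},\qquad\sum_{Q\in\mathcal D_j,\ Q\subset Q'}w_Q(y)\le Cw_{Q'}(y).
\end{equation}
For the second bound, if $y$ is within $2^{-i}$ of $Q'$ then the sum is bounded and $w_{Q'}(y)\ge c$. Otherwise each term is at most $C2^{(i-j)\alpha}w_{Q'}(y)$.

\begin{lemma}\label{lem:scales}
Let $Z_j=\E\sum_{Q\in\mathcal D_j}W(Q)(1+n(Q))$. Then $\sum_{j\ge0}Z_j\le C\,\E N(t)$.
\end{lemma}
\begin{proof}
Fix a large $L$ and split $Z_j$ into three parts.

\emph{Cubes with $n(Q)>L$.} As $w_Q\le2^\alpha$, such a cube has
$$
1+n(Q)\le\frac4L\sum_{q\ne q'}w_Q(x_q)w_Q(x_{q'}).
$$
Consider the pairs whose higher member lies in $\Pi_{i+1}\setminus\Pi_i$, where $i<j$. Bound $W(Q)$ by $W(Q')$, with $Q'\in\mathcal D_i$ the ancestor of $Q$, and condition on $\Pi_i$ and its death times. By \eqref{eq:w} the conditional mean of the sum over these pairs is at most
$$
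C2^{(i-j)d}\sum_{q\in\Pi_i}w_Q(x_q)+C2^{2(i-j)d}.
$$
Summed over $Q\subset Q'$, this is at most $C2^{(i-j)d}(n(Q')+1)$. Pairs inside $\Pi_0$ add at most $C2^{-jd}\le C2^{-jd}Z_0$ in all. So this part is at most $CL^{-1}\sum_{i\le j}2^{(i-j)d}Z_i$.

\emph{Cubes with $n(Q)\le L<V(Q)$.} Let $V_k$ be the sum of $e_Q(q)$ over $q\in\Pi_j$ with $r_Q(x_q)\le2^{k-j}$. Since $V(Q)\le\sum_{k\ge0}2^{1-k}V_k$, some $k$ has $V_k\ge L2^{k/2}/7$. Let $Q'$ be the ancestor of $Q$ in generation $(j-k-2)\vee0$. We claim that $W(Q)\le W(Q')e^{-V_k/2}$. This is clear if $Q'=S$. Otherwise $r_{Q'}\ge2r_Q$ at the tokens counted in $V_k$, so $e_{Q'}\le e_Q/2$ for them. This part is therefore at most
$$
\sum_{k\ge0}(1+L)\,2^{(k+2)d}\,e^{-L2^{k/2}/14}\,Z_{(j-k-2)\vee0}.
$$

\emph{Cubes with $n(Q)\le L$ and $V(Q)\le L$.} At most $CL$ tokens of $\Pi_j$ lie within $2^{-j}$ of $Q$. So at least half of $Q$, by volume, is at distance at least $c_L2^{-j}$ from all of $\Pi_j$. For $x$ in that half and $q\in\Pi_j$,
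$$
\phi(x,x_q)\le r_Q(x_q)^{-\alpha}\Big(1+\frac{C_L}{2^jr_Q(x_q)}\Big).
$$
Using $T_q\wedge t\le(T_q\wedge t-t_j)_++t_j$, we get
$$
\sum_{q\in\Pi_j}\phi(x,x_q)(T_q\wedge t)\le-\log W(Q)+C_L\big(V(Q)+n(Q)\big).
$$
By \eqref{eq:haz}, this part is at most $C_L2^{jd}\int_SU(x,2^{jd},t)\,dx$. Now $U$ decreases with the level and $f$ is bounded below. So it is at most $C_L$ times the mean number of tokens alive at $t$ with level in $(2^{jd-1},2^{jd}]$.

Sum over $j\le J$. For $L$ large, independently of $t$ and $J$, the first two parts total at most $\frac12\sum_{j\le J}Z_j$, which is finite. The third totals at most $C_L\E N(t)$. Let $J\to\infty$.
\end{proof}

Let $j_0$ be the least index with $t_{j_0}\le t$, and fix $J$. By Lemmas \ref{lem:scales} and \ref{lem:kingman} there is $j\in[j_0,j_0+J)$ with $Z_j\le C/(Jm(t))$. Choose $A$, depending only on $J$, so that every token of $\Pi_j$ is low. Put $Y=\sum_{Q\in\mathcal D_j}W(Q)$. A token at $y$ changes $Y$ by at most $(t/t_j)\sum_Qw_Q(y)\le C_J$. Thus $\Var Y=O(1/m(t))$, and it is likely that $m(t)Y\le C/J$.

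Condition on $\Pi_j$ and its death times, and consider the other tokens. Two of them in the same $Q\in\mathcal D_j$ meet at rate at least $c/t_j$. So the numbers alive in the various cubes at time $t_j$ are jointly dominated by independent copies $n_Q^*$ of the block count of Kingman's Coalescent at time $c$, which has finite variance. Given the history up to $t_j$, these tokens escape $\Pi_j$ until time $t$ independently, and one in $Q$ does so with probability at most $W(Q)$.

Hence $H(t)$ is dominated by a sum of independent $\mathrm{Bin}(n_Q^*,W(Q))$ variables. This sum has conditional mean $CY$ and conditional variance $O(2^{jd})=O(1/m(t))$. It is therefore likely that $m(t)H(t)\le C/J$, with $C$ independent of $J$. Choose $J$ large.\qed

\section{Some Examples}

\subsection{The Unit Square}

Take the setting of the conjecture, $S=[0,1]^2$, with $f$ continuous and positive, $s_0$ interior, and $\phi(r)=r^{-\alpha}$. When $\alpha=2$ we have $m(t)\sim\pi t\log(1/t)$. Our theorems give the following.
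\begin{center}
\begin{tabular}{c|c|l}
 & $N(t)\sim$ & scaling limit\\ \hline
$\alpha<2$ & $|\rho|/t$ & Poisson, intensity given by \eqref{eq:smol}\\
$\alpha=2$ & $2/(\pi t\log(1/t))$ & Poisson, exponential masses\\
$\alpha>2$ & $c_{\alpha,2}\,t^{-2/\alpha}$ & exists and is not Poisson
\end{tabular}
\end{center}
The two rates suggested in \cite{L}, namely $1/r$ and $1/r^2$, fall in the two different Poisson regimes.

\subsection{Newtonian Rates}

Let $\phi(r)=1/r$ in $\R^3$. The unit ball has capacity $1$. So for every bounded, almost everywhere positive density on the ball,
$$
1\le\lim_{t\downarrow0}tN(t)\le2.
$$
The unit sphere also has capacity $1$, and its uniform measure satisfies $\Phi\mu\equiv1$. Then $u(x,\sigma)=(1+\sigma/2)^{-2}$ and $tN(t)\to2$. Thus the constant $2$ in \eqref{eq:cap} cannot be improved.

\section{Further Directions}

We have assumed that the initial density is bounded. For an unbounded density the potential $\Phi\mu$ may be unbounded, and our proof of uniqueness for \eqref{eq:u} no longer applies.

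\begin{open}
Does Theorem \ref{thm:poisson} hold at $\mu$-almost every point for an arbitrary density, at least when $\phi$ is non-increasing?
\end{open}

Outside the Poisson regime, Theorem \ref{thm:speed} covers only power laws. A deterministic speed could exist even when there is no scaling limit.

\begin{open}
On the cube, does $N(t)/\E N(t)\to1$ for every non-increasing $\phi$?
\end{open}

\end{document}
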